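\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Survival Thresholds for the Spatial Maki--Thompson Model\\ on Transitive Graphs and on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho$ be the ratio of the stifling rate to the transmission rate in the spatial Maki--Thompson rumor model. We prove that, on every transitive graph of superlinear growth, the rumor survives with positive probability when $\rho$ is below a universal constant. The previous bound, for Cayley graphs of degree $\Delta$, was of order $1/(\Delta\log\Delta)$. The new bound is optimal up to the constant for every $\Delta\ge4$. On Cayley graphs of polynomial growth, the same condition gives a range of positive density and surface-order activity.

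On $\Z^d$ we locate the transition up to an additive constant. The rumor survives with positive probability when $\rho\le 2r_*d-C$ and dies out when $\rho\ge2r_*d$. Here $C$ is universal and $r_*\approx0.642$ is the root of an explicit equation.
\end{abstract}

\noindent\textbf{Keywords:} Maki--Thompson rumor model; bond percolation; transitive graphs; high dimension; Peierls argument.

\noindent\textbf{Mathematics Subject Classification (2020):} 60K35 (secondary: 82B43; 82C22).

\section{Introduction}

In the Maki--Thompson model \cite{MT}, spreaders pass a rumor to ignorant individuals at rate $\lambda$ per neighbor, and give up at rate $\alpha$ per neighbor who has already heard it. An extra spreader thus brings extra transmissions, but it also shortens the activity of those around it. On a graph, this feedback rules out the standard monotone couplings.

On trees the range of the rumor is a branching process, a fact exploited by Junior, Rodr\'iguez, and Speroto \cite{JRS}. Coletti, Rodr\'iguez, and Schinazi \cite{CRS} studied a variant with forgetting on $\Z^d$, and Mari\'c, Mini\'c, and Rodriguez \cite{MMR} recently treated models with and without forgetting on $\Z$. Our starting point is the work of Ara\'ujo, Machado, Coletti, and Luiz \cite{AMCL}. Writing $\rho=\alpha/\lambda$, they proved survival on Cayley graphs of superlinear growth and degree $\Delta$ for
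\[
 \rho<\frac{c_0}{\Delta(1+\log\Delta)},
\]
and extinction for $\rho$ above a threshold of order $\Delta$. Their survival criterion is $\prod_{j=1}^{\Delta}j/(j+\Delta\rho)>p_c^{\rm site}(G)$. At $\rho=1/\Delta$ the product equals $1/(\Delta+1)$, whereas $p_c^{\rm site}(G)\ge1/(\Delta-1)$. Hence this criterion cannot reach $\rho=1/\Delta$ on any graph.

Our first group of results removes the dependence on the degree. We show that the range dominates a bond percolation cluster with parameter about $\Delta^{-1}\log(1+1/\rho)$. The comparison is in the spirit of Kuulasmaa's work on spatial epidemics \cite{Kuu}. Hartarsky, Severo, and Teixeira \cite{HST} have proved the conjecture of Easo and Hutchcroft \cite{EH} that $p_c^{\rm bond}\le C/\Delta$ on transitive graphs of superlinear growth. Combining the two gives survival below a universal value of $\rho$. An example shows that this is the best possible bound in terms of the degree, up to the constant.

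The second part of the paper concerns $\Z^d$, where the bounds of \cite{AMCL} leave a gap between the orders $1/d$ and $d$. We reduce this gap to an interval of bounded length. When $\rho$ is of order $d$, a single additional informed neighbor changes the offspring of a spreader by a constant factor, so worst-case comparisons are of no use. Instead, we suppose that the rumor dies out and examine its final range at the edge of the region where that range is large. There we show that short cycles are too rare to have stopped the rumor, unless some count of transitions is far from its compensator. A Peierls argument then rules out such deviations. Block arguments have been used for other non-monotone populations, for instance in \cite{BD,Eth}; ours involves no time discretization and does not use \cite{HST}.

\medskip
\noindent\textbf{Organization of the paper.} The model and the results are in Section~\ref{sec:model}, and the tools in Section~\ref{sec:tools}. Section~\ref{sec:general} proves the results on general graphs. Section~\ref{sec:lattice} treats $\Z^d$.

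\section{Model and Main Results}\label{sec:model}

\subsection{The Spatial Maki--Thompson Model}

Let $G=(V,E)$ be an infinite, connected, simple graph, regular of degree $\Delta$. Fix $o\in V$ and let $B_n$ be the ball of radius $n$ around $o$. A transitive graph has \emph{superlinear growth} if $\sup_n|B_n|/n=\infty$. We write $p_c(G)$ for the critical probability of Bernoulli bond percolation, and $\theta_G(p)$ for the probability that the cluster of $o$ is infinite.

Each vertex is ignorant, a spreader, or a stifler. Spreaders and stiflers are called \emph{informed}. Let $S_t$ be the set of spreaders at time $t$, let $A_t$ be the set of informed vertices, and let $k_t(x)$ be the number of neighbors of $x$ in $A_t$. Given $\lambda,\alpha>0$, there are two kinds of transitions:
\begin{itemize}
\item a spreader $x$ infects a given ignorant neighbor, which becomes a spreader, at rate $\lambda$;
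\item a spreader $x$ becomes a stifler at rate $\alpha k_t(x)$.
\end{itemize}
Up to a change of time scale, the process depends only on $\rho=\alpha/\lambda$. Unless stated otherwise, it starts with one spreader at $o$ and all other vertices ignorant.

From any finite set of spreaders, the process is a nonexplosive Markov chain in which every spreader is eventually stifled \cite[Proposition~2.5]{AMCL}. Therefore \emph{survival}, the event that $S_t\neq\varnothing$ for all $t$, coincides almost surely with the event that the \emph{range} $A:=\bigcup_tA_t$ is infinite.

\subsection{Extinction and Survival Regimes}

Define
\[
 p_\Delta(\rho):=1-\Bigl(\frac{\rho}{1+\rho}\Bigr)^{1/\Delta}.
\]

\begin{theorem}[Survival below a universal ratio]\label{thm:universal}
Let $G$ be a transitive graph of superlinear growth and degree $\Delta$. Then
\[
 \Prob(\text{survival})\ge\theta_G\bigl(p_\Delta(\rho)\bigr).
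\]
There is a universal constant $\rho_0>0$ such that $\rho<\rho_0$ implies $p_\Delta(\rho)>p_c(G)$, and hence survival with positive probability.
\end{theorem}

No function of $\Delta$ tending to infinity can replace $\rho_0$. Below, $\square$ denotes the Cartesian product and $K_n$ the complete graph.

\begin{proposition}[Optimality]\label{prop:optimal}
For every $\Delta\ge4$, the graph $K_{\Delta-3}\,\square\,\Z^2$ is a Cayley graph of quadratic growth and degree $\Delta$ on which the rumor dies out almost surely whenever $\rho>48$.
\end{proposition}

The density and activity statements of \cite[Theorems~2.3 and~2.4]{AMCL} also hold under the new condition. For $\varepsilon\in(0,1)$, put $\mathcal Q_n^\varepsilon:=B_n\setminus B_{\lfloor(1-\varepsilon)n\rfloor}$.

\begin{theorem}[Positive density and surface-order activity]\label{thm:density}
Let $G$ be a Cayley graph of polynomial growth of degree $D\ge2$. Suppose that $p_\Delta(\rho)>p_c(G)$, as is the case when $\rho<\rho_0$.
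\begin{enumerate}
\item[(i)] With $\theta:=\theta_G(p_\Delta(\rho))$, we have $\Prob\bigl(\liminf_n|A\cap B_n|/|B_n|\ge\theta\bigr)\ge\theta$.
\item[(ii)] There is $v_+<\infty$ such that each $\varepsilon\in(0,1)$ admits $v_-,c_1,c_2>0$ for which, with positive probability,
\[
 \operatorname{Leb}\bigl\{t\in[v_-n,v_+n]:|S_t\cap\mathcal Q_n^\varepsilon|\ge c_1n^{D-1}\bigr\}\ge c_2
 \qquad\text{for all large }n.
\]
\end{enumerate}
\end{theorem}

To state the result on $\Z^d$, set
\[
 m(r):=\sum_{j\ge1}\prod_{i=1}^{j}\frac1{1+ir},\qquad r>0.
\]
This function is continuous and strictly decreasing, with $m(1/2)>1$ and $m(1)=e-2<1$. Let $r_*\in(1/2,1)$ be the solution of $m(r_*)=1$. Numerically, $r_*\approx0.642$.

\begin{theorem}[The transition on $\Z^d$]\label{thm:lattice}
There is a universal constant $C_*$ such that, for every $d\ge2$, the following holds on the nearest-neighbor lattice $\Z^d$.
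\begin{enumerate}
\item[(i)] If $0<\rho\le2r_*d-C_*$, the rumor survives with positive probability.
\item[(ii)] If $\rho\ge2r_*d$, the rumor dies out almost surely.
\end{enumerate}
\end{theorem}

Part (ii) is a direct consequence of the extinction criterion of \cite{AMCL}, and is valid on every $\Delta$-regular graph for $\rho\ge r_*\Delta$. The new statement is (i), which shows that this criterion is sharp on $\Z^d$ up to an additive constant. Thus, on every transitive graph of superlinear growth, any change between survival and extinction takes place in $[\rho_0,r_*\Delta]$, and both endpoints have the correct order.

We do not prove that survival is monotone in $\rho$, so Theorem~\ref{thm:lattice} says nothing inside its window of length $C_*$. Nor do we determine the order of the threshold for each individual transitive graph, or extend the fluctuation theorems of \cite{AMCL}.

\section{Geometric and Probabilistic Tools}\label{sec:tools}

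\subsection{Percolation Estimates}

We use the following results on bond percolation. The chemical distance is denoted by $d_{\rm ch}$.

\begin{theorem}[{\cite[Theorem~1.7]{HST}}]\label{thm:HST}
There is a universal $C_{\rm p}<\infty$ such that $p_c(G)\le1-e^{-C_{\rm p}/\Delta}$ for every transitive graph $G$ of superlinear growth and degree $\Delta$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1]{GP}}]\label{thm:GP}
Let $G$ be transitive of polynomial growth and let $p>p_c(G)$. There are $K,c>0$ such that $\Prob_p(Kt\le d_{\rm ch}(x,y)<\infty)\le e^{-ct}$ whenever $t\ge d_G(x,y)$.
\end{theorem}

On a Cayley graph of polynomial growth of degree $D$, the ratio $|B_n|/n^D$ has a finite positive limit \cite{Pansu}. For $p>p_c(G)$ the infinite cluster $\mathcal C_\infty$ is unique \cite[Theorem~7.6]{LP}, and the pointwise ergodic theorem along balls \cite[Theorem~13]{Tessera} gives
\begin{equation}\label{eq:ergodic}
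 |\mathcal C_\infty\cap B_n|/|B_n|\longrightarrow\theta_G(p)\qquad\text{almost surely}.
\end{equation}

\subsection{Domination of the Contacts of a Spreader}

As in \cite[Section~4.4]{AMCL}, we construct the process from clocks that start when their owner is informed. Each ordered edge $(x,y)$ carries independent Poisson processes of infection marks and stifling marks, of rates $\lambda$ and $\alpha$. If $x$ is informed at time $\tau_x$, a mark at position $s$ is read at time $\tau_x+s$, provided that $x$ is still a spreader. An infection mark infects $y$ if $y$ is ignorant. A stifling mark stifles $x$ if $y$ is informed.

Let $\zeta_x$ be the position of the first stifling mark on an edge leaving $x$. Let $O_x$ be the set of neighbors $y$ such that $(x,y)$ has an infection mark before $\zeta_x$. The pairs $(\zeta_x,O_x)$ are independent. Whatever happens elsewhere,
\begin{equation}\label{eq:contacts}
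 \tau_x<\infty\quad\Longrightarrow\quad x\in S_t\ \text{ for }t\in[\tau_x,\tau_x+\zeta_x),
 \quad\text{and}\quad \tau_y\le\tau_x+\zeta_x\ \text{ for }y\in O_x .
\end{equation}
A \emph{$p$-subset} of a finite set contains each element independently with probability $p$.

\begin{lemma}\label{lem:domination}
The set $O_x$ stochastically dominates a $p_\Delta(\rho)$-subset of the neighbors of $x$. If $p<p_\Delta(\rho)$, there are $0<t_0<t_1<\infty$ such that the set equal to $O_x$ when $\zeta_x\in[t_0,t_1]$, and empty otherwise, dominates a $p$-subset.
\end{lemma}

\begin{proof}
All these sets are uniformly distributed given their size, so it suffices to compare sizes. Let $Z$ be binomial with parameters $\Delta$ and $p_\Delta(\rho)$. Put $w=p_\Delta(\rho)/(1-p_\Delta(\rho))$, so that $(1+w)^\Delta=1+1/\rho$. For $0\le k<\Delta$, the inequality $\binom{\Delta}{k+i}\le\binom\Delta k\binom{\Delta-k}{i}$ and the convexity of $j\mapsto(1+w)^j$ give
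\[
 \frac{\Prob(Z>k)}{\Prob(Z=k)}\le(1+w)^{\Delta-k}-1\le\frac{\Delta-k}{\Delta}\cdot\frac1\rho
 =\frac{\Prob(|O_x|>k)}{\Prob(|O_x|=k)}.
\]
The equality holds because, after $k$ neighbors have been marked, a new one is marked at rate $\lambda(\Delta-k)$, while stifling marks arrive at rate $\alpha\Delta$. Hence $\Prob(Z>k\mid Z\ge k)\le\Prob(|O_x|>k\mid|O_x|\ge k)$. Multiplying these inequalities proves the first claim.

If $p<p_\Delta(\rho)$, then $\Prob(|O_x|\ge k)$ strictly exceeds the corresponding tail for a $p$-subset, for each $1\le k\le\Delta$. These finitely many strict inequalities persist when $\Prob(\zeta_x\notin[t_0,t_1])$ is small enough.
\end{proof}

\subsection{Simultaneous Deviations from Compensators}

Start the process from a finite set of spreaders and let $\mathsf E:=\{|A|<\infty\}$. A \emph{statistic} is a bounded real function $f$ of a transition and of the configuration just before it. An infection is recorded together with the vertex that causes it. On $\mathsf E$, define
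\[
 N(f):=\sum_{\text{transitions that occur}}f,\qquad
 \Lambda(f):=\int_0^\infty\sum_{\text{transitions possible at time }t}(\text{rate})\cdot f\;dt .
\]
Both are almost surely finite on $\mathsf E$. We say that $f$ is \emph{located in} $W\subseteq V$ if it vanishes unless the vertex changing state lies in $W$. A statistic with $|f|\le1$ \emph{deviates} if $\mathsf E$ occurs and
\[
 N(f)>\Lambda(f)+\Lambda(f^2)+\Delta .
\]

\begin{lemma}\label{lem:deviation}
If $f_1,\dots,f_n$ satisfy $|f_i|\le1$ and are located in pairwise disjoint sets, then the probability that they all deviate is at most $e^{-n\Delta}$.
\end{lemma}

\begin{proof}
Put $f=\sum_if_i$, so that $|f|\le1$ and $f^2=\sum_if_i^2$. Let $N_t$ and $\Lambda_t$ denote the sum and the integral up to time $t$. Then $\exp(N_t(f)-\Lambda_t(e^f-1))$ is a nonnegative local martingale started from $1$. Since $e^f-1\le f+f^2$, Fatou's lemma gives
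\[
 \E\bigl[\one_{\mathsf E}\exp\bigl(N(f)-\Lambda(f)-\Lambda(f^2)\bigr)\bigr]\le1 .
\]
The exponent exceeds $n\Delta$ when all the $f_i$ deviate.
\end{proof}

Suppose that $0\le f\le J$, that $\mathsf E$ occurs, and that neither $f/J$ nor $-f/(2J)$ deviates. Using $f^2\le Jf$, we get
\begin{equation}\label{eq:regular}
 N(f)\le2\Lambda(f)+J\Delta,\qquad \Lambda(f)\le2N(f)+4J\Delta .
\end{equation}

\subsection{Geometric Lemma}

Both parts of the next lemma are standard; for the second, see \cite{Hayes}.

\begin{lemma}\label{lem:sparse}
Let $\Delta=2d$ and $\kappa:=50\log_2\Delta$. If $W\subset\Z^d$ and $|W|\le\Delta^{50}$, then $W$ spans at most $\kappa|W|$ edges, and the adjacency matrix of the subgraph induced by $W$ has $\ell^2$ operator norm at most $3\sqrt{\kappa\Delta}$.
\end{lemma}

\begin{proof}
We show by induction that a finite nonempty $W$ spans at most $|W|\log_2|W|$ edges. If $|W|\ge2$, split $W$ by a hyperplane orthogonal to a coordinate axis into nonempty parts of sizes $a\le b$. The edges between the parts form a matching, and $a\log_2a+b\log_2b+a\le(a+b)\log_2(a+b)$.

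Every nonempty subset of $W$ therefore induces a subgraph with a vertex of degree at most $2\kappa$. Removing such vertices one at a time orients the edges with all out-degrees at most $2\kappa$. The adjacency matrix is then $B+B^{\mathsf T}$, where $B\ge0$ has row sums at most $2\kappa$ and column sums at most $\Delta$. By Schur's test, $\|B\|\le\sqrt{2\kappa\Delta}$.
\end{proof}

\section{Proofs of the Results on General Graphs}\label{sec:general}

\subsection{Survival via Bond Percolation}

Let $p\le p_\Delta(\rho)$. By Lemma~\ref{lem:domination}, on an enlarged probability space there are independent $p$-subsets $W_x\subseteq O_x$ of the neighborhoods. Draw an arrow from $x$ to each $y\in W_x$, and let $\vec d(x)$ be the length of a shortest directed path from $o$ to $x$.

The random function $\vec d$ has the same law as $d_{\rm ch}(o,\cdot)$ in bond percolation with parameter $p$. Indeed, in both models, given the levels $0,\dots,j$, each remaining vertex with $i$ neighbors in level $j$ joins level $j+1$ independently with probability $1-(1-p)^i$. By \eqref{eq:contacts},
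\begin{equation}\label{eq:inclusion}
 \{x:\vec d(x)<\infty\}\subseteq A .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The lower bound follows from \eqref{eq:inclusion} with $p=p_\Delta(\rho)$. Take $\rho_0:=1/(e^{C_{\rm p}}-1)$. If $\rho<\rho_0$, then $\rho/(1+\rho)<e^{-C_{\rm p}}$, and Theorem~\ref{thm:HST} gives $p_\Delta(\rho)>1-e^{-C_{\rm p}/\Delta}\ge p_c(G)$.
\end{proof}

\subsection{Positive Density and Surface-Order Activity}

The deduction follows \cite[Sections~4.4 and~4.5]{AMCL}, with bond percolation replacing site percolation.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Part (i) follows from \eqref{eq:inclusion} and \eqref{eq:ergodic} with $p=p_\Delta(\rho)$.

For (ii), fix $p\in(p_c(G),p_\Delta(\rho))$. By the second part of Lemma~\ref{lem:domination}, we may arrange that $W_x=\varnothing$ unless $\zeta_x\in[t_0,t_1]$. Then \eqref{eq:contacts} gives $\tau_x\le t_1\vec d(x)$. Apply Theorem~\ref{thm:GP} with $t=n$, a union bound over $B_n$, and Borel--Cantelli. Together with \eqref{eq:ergodic} and the volume asymptotics, this yields $c>0$ such that, with probability at least $\theta_G(p)$, for all large $n$ at least $cn^D$ vertices $y$ satisfy
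\[
 (1-\varepsilon)n+1<d_G(o,y)\le n-1,\qquad \vec d(y)\le Kn .
\]
The predecessor $x$ of such a $y$ on a shortest directed path lies in $\mathcal Q_n^\varepsilon$, is informed by time $t_1Kn$, and has $\zeta_x\ge t_0$. There are at least $cn^D/\Delta$ distinct predecessors. With $v_+:=t_1K+t_0+1$, it follows that
\begin{equation}\label{eq:occupation}
 \int_0^{v_+n}|S_t\cap\mathcal Q_n^\varepsilon|\,dt\ge c'n^D,\qquad c':=ct_0/\Delta .
\end{equation}

Put $a:=\min\{1,(2e\lambda\Delta)^{-1}\}$. The rumor traverses a given self-avoiding path of length $j$ within time $aj$ with probability at most $(\lambda aj)^j/j!\le(2\Delta)^{-j}$. Summing over paths and using Borel--Cantelli, almost surely $\mathcal Q_n^\varepsilon$ contains no spreader before time $v_-n$ for large $n$, where $v_-:=a(1-\varepsilon)/2$.

Finally, let $c_1:=c'/(2v_+)$. The times at which the integrand in \eqref{eq:occupation} is below $c_1n^{D-1}$ contribute at most $c'n^D/2$. The integrand is $O(n^D)$, so the remaining times have measure bounded away from zero.
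\end{proof}

\subsection{Extinction on a Product with a Complete Graph}

The same graph serves in \cite{HST} as the extremal example for an isoperimetric inequality.

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
Put $n=\Delta-3$. The graph is a Cayley graph of $(\Z/n\Z)\times\Z^2$. Let $H_u$ be the copy of $K_n$ above $u\in\Z^2$. The first transition is an infection, so we may start from two adjacent spreaders. Every spreader then has an informed neighbor.

Let $I_u$ count the vertices of $H_u$ that are initial spreaders or are infected from outside $H_u$. Put $a_t:=|A_t\cap H_u|$ and $j:=\lfloor4n/\rho\rfloor\le n/2$. Split $L_u:=\int_0^\infty|S_t\cap H_u|\,dt$ as $L^-+L^+$, according to whether $a_t\le j$ or $a_t>j$. Note that $\E L_u\le n/\alpha<\infty$.

While $a_t\le j$, each spreader of $H_u$ infects within $H_u$ at rate at least $\lambda n/2$. At most $jI_u$ such infections occur. Hence
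\[
 \E L^-\le\frac{2j}{\lambda n}\,\E I_u\le\frac8\alpha\,\E I_u .
\]
While $a_t>j$, each spreader of $H_u$ is stifled at rate at least $\alpha\max\{a_t-1,1\}\ge\alpha(j+1)/2$. It infects within $H_u$ at rate at most $\lambda n\le\alpha(j+1)/4$. The number of stiflings in $H_u$ is at most the number of vertices informed there, so
\[
 \frac{\alpha(j+1)}2\,\E L^+\le(j+1)\,\E I_u+\frac{\alpha(j+1)}4\,\E L^+ .
\]
Thus $\E L^+\le4\E I_u/\alpha$ and $\E L_u\le12\E I_u/\alpha$. Each vertex has exactly one neighbor in each adjacent copy of $K_n$, and therefore
\[
 \E I_u\le|A_0\cap H_u|+\lambda\sum_{u'\sim u}\E L_{u'}\le|A_0\cap H_u|+\frac{12}\rho\sum_{u'\sim u}\E I_{u'} .
\]
Since $I_u\le n$ and $48/\rho<1$, iteration gives $\sum_u\E I_u\le2/(1-48/\rho)$. Hence $\E|A|\le n\sum_u\E I_u<\infty$.
\end{proof}

\section{The Transition on $\Z^d$}\label{sec:lattice}

Let $\Delta=2d$, and rescale time so that $\lambda=1/\Delta$ and $\alpha=r:=\rho/\Delta$. For part (i) of Theorem~\ref{thm:lattice} we assume that
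\[
 0<r\le r_*-C_*/\Delta .
\]
In particular $r<1$ and $\Delta>C_*$. The letter $C$ denotes universal constants that do not depend on $C_*$. We take $C_*$ large, which makes $\Delta$ large as well. Recall that $\kappa=50\log_2\Delta$.

For $u\in\Z^2$, let $|u|$ be its $\ell^1$ norm and define the \emph{fiber} $H_u:=\{x\in\Z^d:(x_1,x_2)=u\}$. Distances in $\Z^2$ are $\ell^1$ distances. Set
\[
 X_u:=|A\cap H_u|,\qquad M:=\Delta^{40},\qquad U:=\{u\in\Z^2:X_u\ge M\}.
\]
With positive probability, the first $M-1$ transitions from a single spreader at the origin are infections inside $H_0$. By the Markov property, we may therefore start from a connected set of $M$ spreaders in $H_0$, with all other vertices ignorant. Then $0\in U$, and every spreader always has an informed neighbor.

The next proposition says that an unlikely event must occur wherever $U$ stops growing.

\begin{proposition}\label{prop:local}
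There is a universal $C_0$ with the following property. For every $z\in\Z^2$ there is a deterministic family of at most $C_0$ statistics, bounded by $1$ in absolute value and located in $\bigcup_{|u-z|\le8}H_u$, one of which deviates almost surely on $\mathsf E\cap\{\operatorname{dist}(z,U)=8\}$.
\end{proposition}

\begin{proof}
The family consists of $f/J$ and $-f/(2J)$ for each statistic $0\le f\le J$ named below, together with one signed statistic from Step~4. All of them depend only on $z$, $d$, and $r$. Suppose that $\mathsf E$ occurs, that $\operatorname{dist}(z,U)=8$, and that none of them deviates. Then \eqref{eq:regular} applies throughout, and $X_u<M$ for $|u-z|\le7$. We shall reach a contradiction.

\medskip\noindent
\emph{Step 1: Flux between adjacent fibers.}

Let $u\sim u'$ be within distance $8$ of $z$. For $x\in H_u$, let $x'$ be its neighbor in $H_{u'}$, and put
\[
 \Theta:=\int_0^\infty\#\{x\in S_t\cap H_u:x'\notin A_t\}\,dt .
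\]
The indicator of an infection from $H_u$ to $H_{u'}$ has $\Lambda=\Theta/\Delta$ and $N\le X_{u'}$. Hence $\Theta\le\Delta(2X_{u'}+4\Delta)$.

For $k\in\{16,8\kappa,\Delta\}$, let $X_u^{(k)}$ count the vertices of $A\cap H_u$ with at most $k$ neighbors in $A$. Consider the indicator that some $x\in H_u$ is stifled while $x'$ is ignorant and $k_t(x)\le k$. It has $\Lambda\le k\Theta$. It also has $N\ge X_u^{(k)}-X_{u'}$, because every informed vertex is eventually stifled. Consequently,
\begin{equation}\label{eq:flux}
 X_u^{(k)}\le X_{u'}+2k\Theta+\Delta\le5k\Delta\,(X_{u'}+2\Delta).
\end{equation}

Taking $k=\Delta$ shows that $X_u\ge\Delta^4$ implies $X_{u'}\ge X_u/\Delta^3$. Apply this along a path of at most ten steps, from a nearest point of $U$ to $z$ and then to $v$. We obtain
\begin{equation}\label{eq:large}
 X_v\ge\Delta^{10}\qquad\text{for }|v-z|\le2 .
\end{equation}

Next suppose that $A\cap H_u$ spans at most $aX_u$ edges, where $a\in\{2,\kappa\}$. At least half of its vertices then have at most $4a$ neighbors in $A\cap H_u$, and hence at most $4a+4\le8a$ neighbors in $A$. So $X_u^{(8a)}\ge X_u/2$, and \eqref{eq:flux} gives
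\begin{equation}\label{eq:fineflux}
 X_u\le80a\Delta\,(X_{u'}+2\Delta).
\end{equation}
By Lemma~\ref{lem:sparse}, this applies with $a=\kappa$ whenever $|u-z|\le7$. Induction on $|u-v|$, using \eqref{eq:large}, yields
\begin{equation}\label{eq:steep}
 X_u\le\sigma^{|u-v|}X_v\qquad\text{for }|v-z|\le2,\ |u-v|\le5,\qquad\text{where }\sigma:=160\kappa\Delta .
\end{equation}

\medskip\noindent
\emph{Step 2: Very small stifling rates.}

Put $\Theta':=\int_0^\infty\#\{x\in S_t\cap H_z:k_t(x)\le8\kappa\}\,dt$. The indicator that a spreader of this kind is stifled has $N\ge X_z/2$ and $\Lambda\le8r\kappa\Theta'$.

Let $h$ be the indicator that a vertex of $H_z$ is infected. Since $z\neq0$, we have $N(h)=X_z$. Each spreader counted by $\Theta'$ has at least $\Delta-4-8\kappa\ge\Delta/2$ ignorant neighbors in $H_z$, so $\Lambda(h)\ge\Theta'/2$. Thus
\[
 X_z/2\le16r\kappa\Theta'+\Delta\le64r\kappa(X_z+2\Delta)+\Delta .
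\]
If $r\le1/(256\kappa)$, this contradicts \eqref{eq:large}. From now on we assume that
\begin{equation}\label{eq:rlarge}
 r>1/(256\kappa).
\end{equation}

\medskip\noindent
\emph{Step 3: Short cycles are rare.}

When $x$ infects $y$, call the edges from $y$ to previously informed vertices other than $x$ \emph{surplus} edges. Let $Y_v$ be the total number of surplus edges with at least one endpoint in $H_v$. The aim of this step is to prove
\begin{equation}\label{eq:surplus}
 Y_z\le Cr^{-4}X_z/\Delta .
\end{equation}

Fix $v$ with $|v-z|\le2$. Let $P$ be the transition matrix of simple random walk on $\Z^d$, and let $\chi_u$ be multiplication by $\one_{H_u}$. For $2\le j\le5$, define
\[
 g_j:=\sum_{i=0}^jP^i\chi_vP^{j-i}.
\]
Thus $\Delta^jg_j(x,y)$ counts the walks of length $j$ from $x$ to $y$, each weighted by its number of visits to $H_v$. The kernel $g_j$ is symmetric, has row sums at most $6$, and vanishes unless both arguments lie in fibers within distance $j$ of $v$. In particular, it vanishes on the initial spreaders. For $j\le4$ we have $Pg_j\le g_{j+1}$ entrywise. Let $g_j^\circ$ be $g_j$ with its diagonal set to zero. Since $\Z^d$ is bipartite, $g_3^\circ=g_3$. For a kernel $g$, put
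\[
 R(g):=\sum_{x,y\in A}g(x,y),\qquad T(g):=\int_0^\infty\sum_{x\in S_t}\sum_{y\in A_t}g(x,y)\,dt .
\]

We use three kinds of statistics. First, assign to each infection the number of surplus edges meeting $H_v$ that it creates, which is at most $\Delta$. A surplus edge $\{y,w\}$ created when $x$ infects $y$ gives a walk $x,y,w$ with $w\ne x$. Hence $\Lambda\le\Delta T(g_2^\circ)$, and
\begin{equation}\label{eq:a}
 Y_v\le2\Delta T(g_2^\circ)+\Delta^2 .
\end{equation}
Second, for $g\in\{g_2^\circ,g_3,g_4,g_5\}$, assign the value $\sum_{y\in A_{t-}}g(x,y)$ to the stifling of $x$. Then $N\le R(g)$. Also $\Lambda\ge rT(g)$, since every spreader is stifled at rate at least $r$. Hence
\begin{equation}\label{eq:b}
 rT(g)\le2R(g)+24\Delta .
\end{equation}
Third, for $j\in\{2,3,4\}$, assign the value $\sum_{w\in A_{t-}}g_j(y,w)$ to the infection of $y$. Each pair of distinct informed vertices is counted when the later one is infected, so $N=R(g_j^\circ)/2$. Moreover, $\Lambda\le T(Pg_j)\le T(g_{j+1})$. Hence
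\begin{equation}\label{eq:c}
 R(g_j^\circ)\le4T(g_{j+1})+12\Delta .
\end{equation}
Starting from \eqref{eq:a} and applying \eqref{eq:b} and \eqref{eq:c} alternately, we obtain
\begin{equation}\label{eq:chain}
 Y_v\le Cr^{-4}\Delta\Bigl(R(g_5)+\sum_{x\in A}g_4(x,x)+\Delta\Bigr).
\end{equation}

The two sums on the right are estimated deterministically. The steps of a closed walk of length four form two pairs of opposite steps. If the walk starts in $H_u$ and visits $H_v$, then $|u-v|\le2$, and at least $|u-v|$ of these pairs are along the first two coordinate axes. There are at most $C\Delta^{2-|u-v|}$ such walks from a given vertex. Therefore
\begin{equation}\label{eq:diagonal}
 \sum_{x\in A}g_4(x,x)\le C\sum_{|u-v|\le2}\Delta^{-2-|u-v|}X_u .
\end{equation}

For $R(g_5)$, set $\beta:=54\sqrt{\kappa/\Delta}$. We claim that
\begin{equation}\label{eq:spectral}
 \|\chi_uP^i\one_A\|_2\le\beta^i\sigma^{|u-v|/2}X_v^{1/2}\qquad\text{whenever }|u-v|+i\le5 .
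\end{equation}
The case $i=0$ is \eqref{eq:steep}. For $i\ge1$, put $\psi:=P^{i-1}\one_A$. The $61$ fibers within distance $5$ of $v$ each contain fewer than $M$ informed vertices. Thus the support of $\chi_u\psi$, together with its neighbors in $H_u$, has at most $61M\Delta^5\le\Delta^{50}$ vertices. We bound the steps within $H_u$ by Lemma~\ref{lem:sparse}. The steps from each adjacent fiber form a matching. Hence
\[
 \|\chi_uP\psi\|_2\le3\sqrt{\kappa/\Delta}\,\|\chi_u\psi\|_2+\frac1\Delta\sum_{u'\sim u}\|\chi_{u'}\psi\|_2 .
\]
Since $3\sqrt{\kappa/\Delta}+4\sqrt\sigma/\Delta\le\beta$, the claim follows by induction. By Cauchy--Schwarz, for large $\Delta$,
\[
 R(g_5)=\sum_{i=0}^5\bigl\langle\chi_vP^i\one_A,\chi_vP^{5-i}\one_A\bigr\rangle\le6\beta^5X_v\le X_v/\Delta^2 .
\]
Inserting this and \eqref{eq:diagonal} in \eqref{eq:chain}, and using \eqref{eq:large} for the last term, gives
\begin{equation}\label{eq:Yv}
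 Y_v\le\frac{C}{r^4\Delta}\sum_{|u-v|\le2}\Delta^{-|u-v|}X_u\qquad\text{for }|v-z|\le2 .
\end{equation}

We apply \eqref{eq:Yv} twice. First, together with \eqref{eq:steep} and \eqref{eq:rlarge}, it gives $Y_v\le C\kappa^6X_v/\Delta\le X_v$ for $|v-z|\le2$. An edge spanned by $A\cap H_v$ either carried an infection or is a surplus edge. So $A\cap H_v$ spans at most $2X_v$ edges, and \eqref{eq:fineflux} holds for these fibers with $a=2$. Consequently $X_u\le(320\Delta)^{|u-z|}X_z$ for $|u-z|\le2$. A second application of \eqref{eq:Yv}, with $v=z$, proves \eqref{eq:surplus}.

\medskip\noindent
\emph{Step 4: A potential with positive drift.}

Put $s:=\max\{r,1/2\}$ and $\delta:=r_*-s$. Then $\delta\Delta\ge(r_*-1/2)C_*$, which is as large as we wish. Let $k_*:=\lfloor\Delta/4\rfloor$ and $b_k:=1-(k+4)/\Delta$, so that $b_k\ge1/2$ for $k\le k_*$. For $k\ge1$, define
\[
 \phi(k):=\sum_{j=k}^{k_*}\prod_{i=k}^j\frac{b_i}{b_i+si},\qquad \mu:=\phi(1).
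\]
One may think of $\phi(k)$ as the expected future offspring, on a tree, of a spreader with $k$ informed neighbors. The factors decrease in $i$ and are at most $2/3$. Hence $\phi$ is nonincreasing, takes values in $[0,2]$, and vanishes for $k>k_*$. It satisfies
\begin{equation}\label{eq:recursion}
 (b_k+sk)\,\phi(k)=b_k\bigl(1+\phi(k+1)\bigr),\qquad1\le k\le k_* .
\end{equation}
We have $b_i/(b_i+si)\ge b_i/(1+si)$ and $\prod_{i\le j}b_i\ge1-j(j+4)/\Delta$. Since the $j$th term of $m(s)$ is at most $(2/3)^j$, it follows that $\mu\ge m(s)-C/\Delta$. Comparing the first terms of the two series gives $m(s)-m(r_*)\ge\delta/4$. Thus, for large $C_*$,
\begin{equation}\label{eq:mu}
 \mu\ge1+\delta/8 .
\end{equation}

Consider the potential $F_t:=\sum_{x\in S_t\cap H_z}\phi(k_t(x))$. Writing $k$ for the number of informed neighbors of $x$ just before the transition, define a statistic $f$ by
\[
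 f:=\begin{cases}
 \mu\one_{\{y\in H_z\}}+\bigl(\phi(k+1)-\phi(k)\bigr)\one_{\{x\in H_z\}}&\text{if $x$ infects $y$},\\
 -\phi(k)\one_{\{x\in H_z\}}&\text{if $x$ is stifled}.
 \end{cases}
\]
Then $|f|\le2$, and $f$ is exactly the increment of $F$ when no surplus edge meeting $H_z$ is created. Each such edge lowers at most two terms of $F$, by at most $2$ each. Since $F$ starts and ends at zero,
\begin{equation}\label{eq:Nf}
 N(f)\le4Y_z .
\end{equation}

Let $\gamma:=\delta/400$, and recall that $h$ is the indicator of an infection in $H_z$. We claim that
\begin{equation}\label{eq:drift}
 \Lambda(f)\ge\gamma\,\Lambda(f^2+h).
\end{equation}
It suffices to check this for the transitions caused by a single spreader $x$ at a fixed time. If $x\notin H_z$ or $k>k_*$, then $f=\mu h$ on these transitions, and $f^2+h\le5f$.

Suppose now that $x\in H_z$ and $k\le k_*$. Then $x$ infects within $H_z$ at rate at least $b_k$, and $f\ge0$ on those transitions. It infects outside $H_z$ at rate at most $4/\Delta$, and is stifled at rate $rk\le sk$. By \eqref{eq:recursion} and \eqref{eq:mu}, its contribution to the integrand of $\Lambda(f)$ is at least
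\[
 b_k\bigl(\mu+\phi(k+1)-\phi(k)\bigr)-sk\,\phi(k)-\frac8\Delta=b_k(\mu-1)-\frac8\Delta\ge\frac\delta{32}.
\]
On the other hand, $x$ infects at total rate at most $1$, and \eqref{eq:recursion} gives $sk\phi(k)\le3$. Its contribution to the integrand of $\Lambda(f^2+h)$ is therefore at most $5+sk\phi(k)^2\le11$. This proves \eqref{eq:drift}.

The signed statistic in our family is $-\gamma f$. Since it does not deviate,
\[
 N(f)\ge\Lambda(f)-\gamma\Lambda(f^2)-\Delta/\gamma\ge\gamma\Lambda(h)-\Delta/\gamma .
\]
Combine this with $X_z=N(h)\le2\Lambda(h)+\Delta$, with \eqref{eq:Nf}, and with \eqref{eq:surplus}. Since $\delta\ge1/\Delta$, we get
\[
 X_z\le C\Bigl(\frac{Y_z}\delta+\frac\Delta{\delta^2}\Bigr)\le\frac{C}{r^4\delta\Delta}\,X_z+C\Delta^3 .
\]
If $r\ge1/2$, the coefficient of $X_z$ is at most $C/C_*$. If $r<1/2$, then $\delta=r_*-1/2$, and \eqref{eq:rlarge} bounds the coefficient by $C\kappa^4/\Delta$. In both cases it is at most $1/2$ when $C_*$ is large. Hence $X_z\le C\Delta^3$, contradicting \eqref{eq:large}.
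\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
(i) On $\mathsf E$, the set $U$ is finite and contains $0$. Consider the nearest-neighbor component of $0$ in $\{u:\operatorname{dist}(u,U)\le7\}$. Its outer vertex boundary surrounds the origin and is $*$-connected, that is, connected when diagonal steps are allowed \cite{Timar}. All its points are at distance exactly $8$ from $U$.

There are at most $C^n$ $*$-connected sets of $n$ points surrounding the origin. A ball of radius $16$ in $\Z^2$ has $545$ points, so in each such set we can fix at least $n/545$ points at mutual distance at least $17$. The families attached to these points by Proposition~\ref{prop:local} are located in disjoint sets. If the set is the boundary above, each of these families has a member that deviates. By Lemma~\ref{lem:deviation} and a union bound,
\[
 \Prob(\mathsf E)\le\sum_{n\ge1}C^n\bigl(C_0e^{-\Delta}\bigr)^{n/545}\le\frac12
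\]
for large $C_*$. The rumor therefore survives with positive probability.

(ii) By \cite[Theorem~2.2]{AMCL}, the rumor dies out almost surely on a graph of maximum degree $\Delta$ whenever
\[
 \sum_{j=1}^{\Delta-1}\prod_{i=1}^{j}\frac{\Delta-i}{\Delta-i+i\rho}<1 .
\]
If $\rho\ge r_*\Delta$, the $i$th factor is smaller than $1/(1+ir_*)$. The sum is then smaller than $m(r_*)=1$.
\end{proof}

\end{document}
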